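\documentclass[reqno,a4paper,11pt]{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}

\title{Newton numbers, truncations and a short proof of the $B_k$-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a convenient lattice polytope in the cone $\R^m_{\ge0}\oplus\R^{n-m}$. Selyanin's $B_k$-Theorem states that the Newton number $\nu(P)$ vanishes exactly when $P$ is a Cayley sum of a special kind, called a $B_k$-polytope. The known proof uses toric geometry and the Furukawa--Ito classification of dual defective sets.

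We give a short proof for all $m$ and $n$ that uses only two textbook properties of the mixed volume. We check directly that $\nu(P)$ is the mixed volume of the $m$ truncations $P\cap\{x_i\ge1\}$ and $n-m$ copies of $P$. If this mixed volume is zero, Minkowski's criterion and a dimension count produce the Cayley decomposition.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Fix $0\le m\le n$ and the cone
$$C=\R^m_{\ge0}\oplus\R^{n-m}=\{x\in\R^n: x_1,\dots,x_m\ge0\}.$$
For $I\subset[m]$ put $E_I=\{x\in\R^n: x_i=0\text{ for all }i\in I\}$, and abbreviate $E_{\{i\}}$ to $E_i$. The faces of $C$ are the sets $C\cap E_I$. All polytopes below are convex.

\begin{definition}
A lattice polytope $P\subset C$ is \textbf{convenient} if, for every $I\subset[m]$, the set $P\cap E_I$ is non-empty and has dimension $n-|I|$. Its \textbf{Newton number} is
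$$\nu(P)=\nu_C(P)=\sum_{I\subset[m]}(-1)^{|I|}\Vol_\Z(P\cap E_I).$$
Here $\Vol_\Z$ is $(n-|I|)!$ times the Euclidean volume in $E_I$, and a zero-dimensional space has volume $1$. We call $P$ \textbf{negligible} if $\nu(P)=0$.
\end{definition}

The Newton number goes back to Kouchnirenko \cite{Kou76}. For $m=n$ it counts the critical points of a generic polynomial with Newton polytope $P$. Motivated by Arnold's monotonicity problem, Selyanin \cite{Sel25} described all negligible polytopes by means of the following Cayley sums.

\begin{definition}\label{Bk_def}
Let $K\subset[m]$ have $k\ge1$ elements. A polytope $P\subset C$ is a \textbf{$\mathbf{B_k}$-polytope} based on the coordinate orthant $\R^K_{\ge0}$ if
$$P=\conv\Big(P_0\cup\bigcup_{i\in K}(P_i+e_i)\Big)$$
for some lattice polytopes $P_0$ and $P_i$, $i\in K$, in $E_K\cong\R^{n-k}$ with
$$\dim P_0=n-k\quad\text{and}\quad\dim\sum_{i\in K}P_i<k.$$
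\end{definition}

\begin{theorem}[$B_k$-Theorem, {\cite[Theorem 1.3]{Sel25}}; see \S\ref{Bk_sec}]\label{Bk_th}
Let $P\subset\R^m_{\ge0}\oplus\R^{n-m}$ be a convenient lattice polytope. Then $\nu(P)=0$ if and only if $P$ is a $B_k$-polytope based on $\R^K_{\ge0}$ for some non-empty $K\subset[m]$.
\end{theorem}

The purpose of this note is to give a simple proof of this theorem. Both implications come from one formula.

\begin{definition}
The \textbf{truncations} of a convenient polytope $P\subset C$ are the polytopes
$$Q_i=P\cap\{x_i\ge1\}\quad(1\le i\le m),\qquad Q_i=P\quad(m<i\le n).$$
Their vertices need not be lattice points.
\end{definition}

\begin{theorem}[see \S\ref{formula_sec}]\label{formula_th}
Every convenient lattice polytope $P\subset C$ satisfies
$$\nu(P)=\MV(Q_1,\dots,Q_n).$$
\end{theorem}

\subsection{Comparison with earlier proofs}

The difficult half of Theorem \ref{Bk_th} is that negligible polytopes are $B_k$-polytopes. Its proof in \cite[\S6.4]{Sel25} first uses intersection theory on a toric variety to bound the number of critical points of a generic polynomial by $\nu(P)$. This turns a negligible polytope into a dual defective set, to which the Furukawa--Ito classification \cite{FI21} applies. The resulting Cayley decomposition need not be a coordinate one. It is converted into one by a further argument, which includes an induction on the dimension and the monotonicity of $\nu$. None of these steps is needed here.

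The idea of writing the Newton number as a mixed volume is taken from Selyanin's work. His \textbf{off-coordinate polytopes} are the convex hulls of the points of a lattice set that lie outside $E_i$. Their mixed volume appears in \cite[\S5.3]{Sel25}. In \cite[\S5.2]{Sel26}, the closest earlier work, it is identified with the Newton number in $\R^n_{\ge0}$ as an application of a general theorem on semi-interlaced polytopes. This gives there a second proof that $B_k$-polytopes are negligible, and \S\ref{easy_subsec} below follows the same idea. For the difficult half, \cite{Sel26} refers back to the Furukawa--Ito argument.

Theorem \ref{formula_th} is a variant of that formula. Cutting $P$ by a half-space, instead of deleting lattice points, makes the formula exact in all the cones $C$ (compare Example \ref{cut_ex}). We prove it from scratch. The method, comparing mixed volumes of nested polytopes face by face, is familiar from the criteria for strict monotonicity of the mixed volume in \cite{Roj94} and \cite{BS19}. The other new step is the dimension count of \S\ref{hard_subsec}, which replaces the Furukawa--Ito classification. The only results we use without proof are Propositions \ref{facet_prop} and \ref{zero_prop}, together with the basic properties of the mixed volume.

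\section{Preliminaries: Mixed volume}

We refer to \cite[\S5.1]{Sch14} for everything in this section. The \textbf{mixed volume} $\MV(A_1,\dots,A_n)$ of non-empty polytopes in $\R^n$ is symmetric, translation invariant, Minkowski linear and monotone in each argument. We normalize it by $\MV(A,\dots,A)=\Vol_\Z(A)$, and set $\MV=1$ for $n=0$.

For a unit vector $u$, let $h_A(u)$ be the maximum of $\langle u,\cdot\rangle$ on $A$, and let $A^u$ be the face of $A$ on which it is attained.

\begin{proposition}[Facet formula, {\cite[\S5.1]{Sch14}}]\label{facet_prop}
For non-empty polytopes $A_1,\dots,A_n\subset\R^n$, $n\ge1$, we have
$$\MV(A_1,\dots,A_n)=\sum_{|u|=1}h_{A_1}(u)\,\MV(A_2^u,\dots,A_n^u).$$
On the right, the faces are translated into the Euclidean space $u^\perp$, and their mixed volume is normalized by $(n-1)!$ times the Euclidean volume. Only finitely many terms are non-zero.
\end{proposition}

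\begin{proposition}[Minkowski's criterion, {\cite[Theorem 5.1.8]{Sch14}}]\label{zero_prop}
For non-empty polytopes $A_1,\dots,A_n\subset\R^n$, we have $\MV(A_1,\dots,A_n)=0$ if and only if $\dim\sum_{i\in I}A_i<|I|$ for some non-empty $I\subset[n]$.
\end{proposition}

\section{The Newton number as a mixed volume}\label{formula_sec}

Let $P\subset C$ be a convenient lattice polytope, and let $i\in[m]$. We record two observations.
\begin{enumerate}
\item[(a)] \emph{Every face of $P$ either lies in $E_i$ or meets $Q_i$.} Indeed, each vertex of $P$ has $x_i=0$ or $x_i\ge1$.
\item[(b)] \emph{There is a point $p_i\in P$ whose first $m$ coordinates are those of $e_i$.} Indeed, by convenience the face $P\cap E_{[m]\setminus\{i\}}$ meets $E_i$ but does not lie in it. By (a) and convexity, it has a point with $x_i=1$.
\end{enumerate}
In particular $p_i\in Q_i$, so all the truncations are non-empty.

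\begin{proof}[Proof of Theorem \ref{formula_th}]
We use induction on $m$, for all $n$ at once. For $m=0$ both sides equal $\Vol_\Z(P)$.

Let $m\ge1$. The polytope $P$ is convenient in $C'=\R^{m-1}_{\ge0}\oplus\R^{n-m+1}$, and $P\cap E_m$ is convenient in $C''=C\cap E_m\cong\R^{m-1}_{\ge0}\oplus\R^{n-m}$. Separating the terms with $m\notin I$ from those with $m\in I$ gives
$$\nu_C(P)=\nu_{C'}(P)-\nu_{C''}(P\cap E_m).$$
By the induction hypothesis,
$$\nu_{C'}(P)=\MV\big(P,(Q_j)_{j\ne m}\big),\qquad \nu_{C''}(P\cap E_m)=\MV\big((Q_j\cap E_m)_{j\ne m}\big).$$
Put $M(u)=\MV\big((Q_j^u)_{j\ne m}\big)$. The facet formula gives
\begin{equation}\label{diff_eq}
\nu_{C'}(P)-\MV(Q_1,\dots,Q_n)=\sum_{|u|=1}\big(h_P(u)-h_{Q_m}(u)\big)M(u).
\end{equation}
It therefore suffices to show that the term with $u=-e_m$ equals $\nu_{C''}(P\cap E_m)$ and that all other terms vanish.

For a given $u$, put $F=P^u$ and $J=\{j\in[m]:F\subset E_j\}$. By (a), the face $F$ meets $Q_j$ for every $j\in[n]\setminus J$. Hence
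\begin{equation}\label{meet_eq}
h_{Q_j}(u)=h_P(u)\quad\text{and}\quad Q_j^u=Q_j\cap F\qquad\text{for }j\in[n]\setminus J.
\end{equation}

If $u=-e_m$, then $F=P\cap E_m$, and $J=\{m\}$ by convenience. So $M(u)=\nu_{C''}(P\cap E_m)$ by \eqref{meet_eq}. Moreover $h_P(u)=0$, and $h_{Q_m}(u)=-1$ by (b). This term has the required value.

Now let $u$ be any vector whose term in \eqref{diff_eq} is non-zero. Then $M(u)\ne0$, and $m\in J$ by \eqref{meet_eq}. The $n-|J|$ arguments $Q_j^u$ of $M(u)$ with $j\notin J$ lie in $F$, so Minkowski's criterion gives $\dim F\ge n-|J|$. Since $F\subset E_J$, the affine span of $F$ is $E_J$. Consequently
$$u=\sum_{l\in J}u_le_l\quad\text{and}\quad h_P(u)=0.$$
For each $j\in J$ the point $p_j$ lies in $P\setminus F$, so $u_j=\langle u,p_j\rangle<0$. It follows that for $j\in J$ and $x\in Q_j$ we have
$$\langle u,x\rangle=\sum_{l\in J}u_lx_l\le u_j,$$
with equality exactly when $x\in p_j+E_J$. As $p_j\in Q_j$, this shows that $Q_j^u\subset p_j+E_J$.

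Thus all $n-1$ arguments of $M(u)$ lie in translates of $E_J$. Minkowski's criterion now gives $n-|J|\ge n-1$. Hence $J=\{m\}$ and $u=-e_m$.
\end{proof}

\begin{ex}\label{cut_ex}
For $m<n$ one cannot in general replace $Q_i$ by the convex hull of its lattice points. Take $v=(2,1,1)$ and $P=\conv(0,e_2,e_3,v)\subset\R_{\ge0}\oplus\R^2$. Then $\nu(P)=2-1=1$. We have $Q_1=\frac12(P+v)$, so $\MV(Q_1,P,P)=\frac12\Vol_\Z(P)=1$, as expected. However, $v$ is the only lattice point of $Q_1$, and $\MV(\{v\},P,P)=0$.
\end{ex}

\section{Proof of the $\mathbf{B_k}$-Theorem}\label{Bk_sec}

For $I\subset[n]$, let $L_I$ be the vector space spanned by the differences $x-y$ with $x,y\in Q_i$ and $i\in I$. Its dimension is that of $\sum_{i\in I}Q_i$. Theorem \ref{formula_th} and Minkowski's criterion give
\begin{equation}\label{crit_eq}
\nu(P)=0\quad\Longleftrightarrow\quad\dim L_I<|I|\ \text{ for some }I\subset[n].
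\end{equation}

\subsection{From $\mathbf{B_k}$-polytopes to vanishing}\label{easy_subsec}

If $P$ is as in Definition \ref{Bk_def}, then $Q_i=P_i+e_i$ for all $i\in K$. Hence $\dim L_K<|K|$, and $\nu(P)=0$ by \eqref{crit_eq}. \qed

\subsection{From vanishing to $\mathbf{B_k}$-polytopes}\label{hard_subsec}

Suppose that $\nu(P)=0$, and choose $I$ as in \eqref{crit_eq}. Since $\dim L_I<n$, no $Q_i$ with $i\in I$ is $n$-dimensional. But $P$ is $n$-dimensional, and so is $P\cap\{x_i\ge1\}$ whenever $P$ has a point with $x_i>1$. Therefore $I\subset[m]$, and $0\le x_i\le1$ on $P$ for every $i\in I$. So for $i\in I$ each vertex $v$ of $P$ has $v_i\in\{0,1\}$, and $Q_i$ is the convex hull of the vertices with $v_i=1$.

We now discard the indices for which $Q_i$ meets another of these faces. For a vertex $v$ of $P$ put $T(v)=\{i\in I:v_i=1\}$, and define
$$S=\bigcup_{v:\ |T(v)|\ge2}T(v),\qquad K=I\setminus S.$$
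Let $\pi:\R^n\to\R^S$ be the coordinate projection.

First, $\pi(L_I)=\R^S$. To see this, take a vertex $v$ for which $T=T(v)$ has at least two elements. Then $\pi(v)=e_T$, where $e_T=\sum_{i\in T}e_i$. For each $i\in T$, both $v$ and the point $p_i$ from (b) lie in $Q_i$, so
$$e_T-e_i=\pi(v-p_i)\in\pi(L_I).$$
These vectors add up to $(|T|-1)e_T$. Hence $\pi(L_I)$ contains $e_T$, and so it contains $e_i$ for every $i\in T$. Such sets $T$ cover $S$, which proves the claim.

Second, by the definition of $K$,
\begin{equation}\label{single_eq}
T(v)=\{i\}\quad\text{for every }i\in K\text{ and every vertex }v\text{ of }Q_i.
\end{equation}
Thus $\pi(Q_i)=\{0\}$ for $i\in K$, and $L_K\subset L_I\cap\ker\pi$. Together with the first claim this gives
$$\dim L_K\le\dim L_I-|S|<|I|-|S|=|K|.$$
In particular $k=|K|\ge1$.

Put $P_0=P\cap E_K$ and $P_i=Q_i-e_i$ for $i\in K$. These are translates of faces of $P$ by lattice vectors, hence lattice polytopes, and by \eqref{single_eq} they lie in $E_K$. Every vertex of $P$ belongs to $P_0$ or to some $Q_i=P_i+e_i$ with $i\in K$, so $P$ is the convex hull of these polytopes. Finally, $\dim P_0=n-k$ by convenience, and $\dim\sum_{i\in K}P_i=\dim L_K<k$. Thus $P$ is a $B_k$-polytope based on $\R^K_{\ge0}$. This completes the proof of Theorem \ref{Bk_th}. \qed

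\begin{remark}
The lattice condition on $P$ was used only to ensure that no vertex has $0<x_i<1$ for some $i\le m$. Both theorems therefore hold for all real convenient polytopes with this property, once the word ``lattice'' is dropped from Definition \ref{Bk_def}.
\end{remark}

\begin{remark}
Since the mixed volume is monotone, Theorem \ref{formula_th} also recovers the known non-negativity and monotonicity of $\nu$ (see \cite[\S5.3]{Sel25}). It gives a quantitative bound as well. For $i\in[m]$, let $w_i$ be the maximum of $x_i$ on $P$, attained at a point $a_i$. Then $Q_i\supset\frac1{w_i}a_i+\big(1-\frac1{w_i}\big)P$, and so
$$\nu(P)\ge\Vol_\Z(P)\prod_{i=1}^m\Big(1-\frac1{w_i}\Big).$$
Equality holds for the simplices $\conv(0,w_1e_1,\dots,w_ne_n)\subset\R^n_{\ge0}$.
\end{remark}

\end{document}
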